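\documentclass[intlimits]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Hn}{\mathfrak{H}_n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Paramodular theta series and the reproducing kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\"ocherer and Schulze-Pillot
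that paramodular cusp forms of large weight are linear combinations of
theta series of lattice chains. A congruence condition in the
Siegel--Weil formula exhibits the reproducing kernel as a limit of such
combinations. The proof uses no Hecke operators and no double coset
decomposition. It works for every level, square free or not, in degree
$n$ and all weights $k\ge 2n+2$ divisible by $4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The paramodular group $\Gamma^{(n)}(T)$ of degree $n$ and level
$T=\diag(t_1,\dots,t_n)$ is the stabilizer in $Sp_n(\Q)$ of a lattice
on which the alternating form need not be unimodular. In \cite{bsp}
B\"ocherer and Schulze-Pillot constructed modular forms for this group
as theta series of chains $L_1\supseteq\dots\supseteq L_n$ of positive
definite even lattices, where $L_j$ is $t_j$-modular. Their main theorem
solves the basis problem for square free $T$: every cusp form of weight
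$k\equiv0\bmod4$ is a linear combination of these series if $k\ge2n+4$,
and also if $k\ge 2n+2$ and $\det T$ is odd. They leave other levels
open.

Their proof follows the method introduced for $Sp_n(\Z)$ by B\"ocherer
\cite{boech}, which is also the method of \cite{bks} for
$\Gamma_0^{(n)}(N)$ and of \cite{mueller} for vector valued forms. By
Siegel's theorem, an Eisenstein series of degree $2n$ restricted to
$\Hn\times\Hn$ is a sum of products of theta series. Garrett's
decomposition \cite{garrett} identifies the integral operator with this
kernel as an infinite sum of Hecke operators, and one has to show that
this sum is invertible. In \cite{bsp} this requires a classification of
the boundary components, representatives for the Hecke double cosets, a
paramodular version of Garrett's decomposition, a commutative Hecke
subalgebra, and estimates for Euler factors that come from counting
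neighboring lattices.

The purpose of this note is to give a proof in which none of these steps
occurs. The observation behind it is that only the first of the two
variables has to carry paramodular theta series. In the second variable
we are free to impose a congruence condition modulo any $N$. We choose
one that deletes from the Eisenstein series exactly those terms for which
a certain determinant is not prime to $N$. As $N$ becomes divisible by
every integer, only the terms of determinant $\pm1$ survive, and they add
up to the reproducing kernel of the space of cusp forms. No operator is
left to invert. We obtain the theorem for every $T$ and every
$k\ge2n+2$ divisible by $4$, with chains from a single genus.

In Section \ref{sec2} we reduce the problem to the reproducing kernel,
using the classical reproducing formula on $\Hn$. In Section \ref{sec3}
we recall the theta series and specify the genus.

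Section \ref{sec4} states the Siegel--Weil formula in the range of
absolute convergence and rewrites it by a partial Fourier transform.
This change of model is standard, see \cite{rallis}. The Siegel--Weil
formula and the reproducing formula are the only substantial results
that we quote. Both are inputs to \cite{bsp} as well, and we use no
result proved there.

Section \ref{sec5} contains the sieve and the passage to the limit. Its
ingredients have well known precedents. Viewing isotropic subspaces of a
doubled space as graphs goes back to Piatetski-Shapiro and Rallis
\cite{psr}. Sections which isolate the identity coset at finitely many
primes are a common tool for pullback formulas, see
\cite{garrett92,pss}. Test functions supported on matrices of maximal
rank are the usual device in the stable range of the theta
correspondence, see Li \cite{li89,li92}. What we add is to use such a
function in one variable only, so that level and genus are kept in the
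other, and to let its modulus exhaust all primes.

Like \cite{bsp}, this note deals with cusp forms only. The results of
\cite{bsp} on Hecke algebras and double cosets are of independent
interest and are not reproved here.

\section{Paramodular forms and their reproducing kernel}\label{sec2}

We write $J_r=\bigl(\begin{smallmatrix}0&1_r\\-1_r&0\end{smallmatrix}\bigr)$
and $Sp_r=\{g\in GL_{2r}\mid gJ_r{}^tg=J_r\}$. An element
$g=\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)\in Sp_r(\R)$
acts on Siegel's upper half space $\mathfrak H_r$ by
$gZ=(AZ+B)(CZ+D)^{-1}$. We put $j(g,Z)=\det(CZ+D)$ and
$(f|_kg)(Z)=j(g,Z)^{-k}f(gZ)$.

Throughout, $n\ge1$, the weight $k$ is a positive multiple of $4$, and
\[
T=\diag(t_1,\dots,t_n),\qquad 1=t_1\mid t_2\mid\dots\mid t_n,\qquad
R=\begin{pmatrix}1_n&0\\0&T^{-1}\end{pmatrix},
\]
with arbitrary positive integers $t_j$ subject to this divisibility.

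\begin{definition}
The paramodular group of level $T$ is
\[
\Gamma=\Gamma^{(n)}(T)=Sp_n(\Q)\cap R^{-1}GL_{2n}(\Z)R,
\]
the stabilizer of the lattice of row vectors $\Lambda=\Z^{2n}R$.
The space $S_k(\Gamma)$ of cusp forms consists of the holomorphic
functions $f$ on $\Hn$ with $f|_k\gamma=f$ for $\gamma\in\Gamma$ such
that, for each $g\in Sp_n(\Q)$, the Fourier expansion of $f|_kg$ is
supported on positive definite matrices.
\end{definition}

The group $\Gamma$ is commensurable with $Sp_n(\Z)$, so
$\det(\im w)^{k/2}f(w)$ is bounded for $f\in S_k(\Gamma)$. For $k>2n$,
every holomorphic function with this boundedness property satisfies the
reproducing formula \cite[\S6]{klingen}
\begin{equation}\label{reproducing}
f(z)=c_{n,k}\int_{\Hn}\det(z-\bar w)^{-k}f(w)\det(\im w)^k\,d\mu(w).
\end{equation}
Here $d\mu$ is the invariant measure, $c_{n,k}$ is a constant, and the
integral converges absolutely. The associated kernel for $\Gamma$, see
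\cite{godement}, is
\begin{equation}\label{kernel}
K(z,w)=\sum_{\gamma\in\Gamma}
\det(z-\overline{\gamma w})^{-k}\,\overline{j(\gamma,w)}^{\,-k}.
\end{equation}
In the range of weights that we need, its absolute convergence will be
part of Proposition \ref{limit}.

\begin{lemma}\label{criterion}
Let $k>2n$ and let $\Theta$ be a finite dimensional space of functions
on $\Hn$. Suppose that \eqref{kernel} converges absolutely and that, for
each $w$, the function $K(\cdot,w)$ is a pointwise limit of elements of
$\Theta$. Then $S_k(\Gamma)\subseteq\Theta$.
\end{lemma}

\begin{proof}
Point evaluations span the dual of $\Theta$. Hence there are points
$z_i$ and a basis $(\theta_i)$ of $\Theta$ with
$F=\sum_iF(z_i)\theta_i$ for all $F\in\Theta$. This identity passes to
pointwise limits, so
\[
K(z,w)=\sum_iK(z_i,w)\theta_i(z).
\]
For $f\in S_k(\Gamma)$ we cut the integral \eqref{reproducing} into the
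translates of a fundamental domain. Since
$f(\gamma w)\det(\im\gamma w)^k
=\overline{j(\gamma,w)}^{\,-k}f(w)\det(\im w)^k$, this gives
\[
f(z)=\frac{c_{n,k}}2\int_{\Gamma\backslash\Hn}
K(z,w)f(w)\det(\im w)^k\,d\mu(w),
\]
with absolute convergence for each $z$. Inserting the expression for $K$
yields $f=\sum_if(z_i)\theta_i$.
\end{proof}

\section{Theta series of lattice chains}\label{sec3}

Let $V$ be the rational space spanned by the orthogonal sum of $k/4$
copies of the $E_8$ lattice. It has dimension $2k$. We denote its
bilinear form by $b$ and put $Q(x)=\frac12b(x,x)$. For
$x=(x_1,\dots,x_r)\in V^r$ we write $Q(x)=(\frac12b(x_i,x_j))_{i,j}$.
Dual lattices $L^\#$ are taken with respect to $b$.

\begin{definition}[\cite{bsp}]
A chain $L_1\supseteq\dots\supseteq L_n$ of lattices on $V$ is
paramodular of level $T$ if $L_j^\#=t_j^{-1}L_j$ and
$Q(L_j)\subseteq t_j\Z$ for all $j$. Its theta series is
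\[
\vartheta^{(n)}(L_1,\dots,L_n;z)
=\sum_{x\in L_1\times\dots\times L_n}\exp(2\pi i\tr(Q(x)z)).
\]
\end{definition}

The exponent is thus $\pi i\sum_{i,j}b(x_i,x_j)z_{ij}$. This is the usual
normalization for even lattices, and the one required by the
transformation laws in \cite{bsp}.

Let $\A_f$ be the ring of finite adeles, $\Zh=\prod_p\Z_p$, and
$V_f=V\otimes\A_f$. Even unimodular $\Z_p$-lattices of the same rank and
determinant are isometric \cite[\S\S92, 93]{omeara}, so $E_8\otimes\Z_p$
is a sum of four hyperbolic planes for every $p$. We may therefore fix
coordinates
\begin{equation}\label{split}
V_f=\A_f^k\oplus\A_f^k,\qquad Q(u,v)={}^tuv,
\end{equation}
in which $\Zh^k\oplus\Zh^k$ is the completion of $E_8^{k/4}$. Put
$\widehat L_j=\Zh^k\oplus t_j\Zh^k$. These modules form a descending
chain. The dual of $\widehat L_j$ is
$t_j^{-1}\Zh^k\oplus\Zh^k=t_j^{-1}\widehat L_j$, and
$Q(\widehat L_j)\subseteq t_j\Zh$. Consequently, for each
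$h\in O(V_f)$, the lattices
\[
L_j^h=V\cap h\widehat L_j\qquad(1\le j\le n)
\]
form a paramodular chain of level $T$. These chains make up one genus,
and we let $\Theta_k(T)$ be the complex span of their theta series.

More generally, let $\mathcal S(V_f^r)$ be the space of locally constant
functions of compact support on $V_f^r$. For $\varphi$ in this space put
$(h\varphi)(x)=\varphi(h^{-1}x)$ and
\[
\vartheta(\varphi;Z)=\sum_{x\in V^r}\varphi(x)\exp(2\pi i\tr(Q(x)Z))
\qquad(Z\in\mathfrak H_r).
\]
If $\varphi_T$ is the characteristic function of
$\widehat L_1\times\dots\times\widehat L_n$, then
\begin{equation}\label{chain}
\vartheta(h\varphi_T;z)=\vartheta^{(n)}(L_1^h,\dots,L_n^h;z).
\end{equation}
Since $V$ is definite, $O(V)\backslash O(V_f)$ is compact; we give it the
invariant measure $dh$ of total mass $1$. Each $\varphi$ is fixed by an
open subgroup of $O(V_f)$, so $h\mapsto\vartheta(h\varphi;\cdot)$ takes
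only finitely many values. Thus the integrals over $h$ below are finite
sums, and $\Theta_k(T)$ has finite dimension.

\section{The Siegel--Weil formula}\label{sec4}

Let $\psi$ be the finite part of the character of $\A/\Q$ whose real
component is $\exp(2\pi ix)$. We normalize the Haar measure on $\A_f$ so
that $\Zh$ has volume $1$. By \eqref{split} an element of $V_f^r$ is a
pair $x=(u,v)$ of matrices in $M_{k,r}(\A_f)$, the $j$-th columns being
the coordinates of $x_j$. We write $\langle u,v\rangle=\tr({}^tuv)$, so
that $\tr(sQ(x))=\langle us,v\rangle$ for symmetric $s$.

As $V$ is split at all finite primes, the Weil representation $\omega$
of $Sp_r(\Q)\subset Sp_r(\A_f)$ on $\mathcal S(V_f^r)$ involves no
character and no roots of unity. On generators it is given by
\begin{align*}
\bigl(\omega\bigl(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\bigr)
\varphi\bigr)(u,v)&=\psi(\langle us,v\rangle)\,\varphi(u,v),\\
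\bigl(\omega\bigl(\begin{smallmatrix}a&0\\0&{}^ta^{-1}\end{smallmatrix}\bigr)
\varphi\bigr)(u,v)&=|\det a|_{\A_f}^k\,\varphi(ua,va),\\
(\omega(J_r)\varphi)(u,v)&=\iint\varphi(u',v')\,
\psi(\langle u,v'\rangle+\langle u',v\rangle)\,du'\,dv'.
\end{align*}
Let $P\subset Sp_r(\Q)$ be the subgroup of matrices with lower left block
$C=0$.

\begin{theorem}[Siegel--Weil formula
{\cite[Th\'eor\`eme 5]{weil}, \cite{kr}}]\label{sw}
Let $k>r+1$. For all $\varphi\in\mathcal S(V_f^r)$ and
$Z\in\mathfrak H_r$ one has
\[
\int_{O(V)\backslash O(V_f)}\vartheta(h\varphi;Z)\,dh
=\sum_{g\in P\backslash Sp_r(\Q)}(\omega(g)\varphi)(0)\,j(g,Z)^{-k},
\]
and the series converges absolutely.
\end{theorem}

This is the adelic identity for $\dim V>2r+2$, with the Gaussian
$\exp(-2\pi\tr Q(x))$ at the real place. It has been evaluated at a block
upper triangular element of $Sp_r(\R)$ sending $i1_r$ to $Z$, and the
factor $\det(\im Z)^{k/2}$ has been cancelled on both sides. See
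\cite{kudla} for the translation into classical language.

To compute the coefficients we use the Fourier transform in $v$,
\[
(\F\varphi)(u,y)=\int_{M_{k,r}(\A_f)}\varphi(u,v)\,
\psi(\langle y,v\rangle)\,dv,
\]
and regard $(u,y)$ as a single $k\times2r$ matrix. The map $\F$ is a
bijection from $\mathcal S(V_f^r)$ onto $\mathcal S(M_{k,2r}(\A_f))$.

\begin{lemma}\label{linear}
For $g\in Sp_r(\Q)$ and $X\in M_{k,2r}(\A_f)$ one has
$\F(\omega(g)\varphi)(X)=(\F\varphi)(Xg)$.
\end{lemma}

\begin{proof}
It suffices to treat the generators. For the first, the left side at
$X=(u,y)$ is $(\F\varphi)(u,us+y)$. For the second, the substitution
$v\mapsto va^{-1}$ gives $(\F\varphi)(ua,y\,{}^ta^{-1})$. Finally,
\[
(\omega(J_r)\varphi)(u,v)
=\int(\F\varphi)(u',u)\,\psi(\langle u',v\rangle)\,du',
\]
so Fourier inversion gives
$\F(\omega(J_r)\varphi)(u,y)=(\F\varphi)(-y,u)$.
\end{proof}

\begin{corollary}\label{swlinear}
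For $k>r+1$ one has, with absolute convergence,
\[
\int_{O(V)\backslash O(V_f)}\vartheta(h\varphi;Z)\,dh
=\sum_U\det(CZ+D)^{-k}\int_{M_{k,r}(\A_f)}(\F\varphi)(yC,yD)\,dy.
\]
Here $U$ runs over the maximal totally isotropic subspaces of
$(\Q^{2r},J_r)$, and $(C,D)$ is any $r\times 2r$ matrix whose rows are a
basis of $U$.
\end{corollary}

\begin{proof}
The matrices $(C,D)$ in question are exactly the lower halves of the
elements $g\in Sp_r(\Q)$, and the cosets $Pg$ correspond bijectively to
their row spaces $U$. By Fourier inversion and Lemma \ref{linear},
\[
(\omega(g)\varphi)(0)=\int\F(\omega(g)\varphi)(0,y)\,dy
=\int(\F\varphi)(yC,yD)\,dy.\qedhere
\]
\end{proof}

We also need the transform of $\varphi_T$. From now on we abbreviate
$\mathcal M=M_{k,2n}(\Zh)$ and write $\mathbf 1_S$ for the characteristic
function of a set $S$. The function $\varphi_T$ imposes the conditions
$u\in M_{k,n}(\Zh)$ and $v\in M_{k,n}(\Zh)T$. The latter group has volume
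$\det(T)^{-k}$ and annihilator $M_{k,n}(\Zh)T^{-1}$. Therefore
\begin{equation}\label{transformT}
\F\varphi_T=\det(T)^{-k}\,\mathbf 1_{\mathcal MR}.
\end{equation}

\begin{remark}
By \eqref{transformT} and Lemma \ref{linear}, $\varphi_T$ is fixed by
$\omega(\Gamma)$. So is each $h\varphi_T$, because $\omega$ commutes with
$O(V_f)$. The transformation law
$\vartheta(\varphi)|_kg=\vartheta(\omega(g^{-1})\varphi)$ for
$g\in Sp_n(\Q)$ then shows that $\Theta_k(T)$ consists of modular forms
for $\Gamma$. This fact from \cite{bsp} is not needed below.
\end{remark}

\section{The basis problem for cusp forms of arbitrary level}\label{sec5}

In this section $k\ge2n+2$, so that Corollary \ref{swlinear} applies with
$r=2n$.

\subsection{Sieving the Eisenstein series}

We identify $(\Q^{4n},J_{2n})$ with the orthogonal sum of two copies of
$(\Q^{2n},J_n)$ by sending $(c_1,c_2,d_1,d_2)$, with $c_i,d_i\in\Q^n$, to
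$((c_1,d_1),(c_2,d_2))$. For a maximal totally isotropic subspace $U$ we
choose $(C,D)=(C_1,C_2,D_1,D_2)$ so that its rows are a $\Z$-basis of
$U\cap(\Lambda\oplus\Lambda)$. Then
\[
(C_1,D_1)=A_1R,\qquad(C_2,D_2)=A_2R,\qquad A_1,A_2\in M_{2n}(\Z).
\]
The $2n\times4n$ matrix $(A_1,A_2)$ is primitive, that is, it has an
integral right inverse. It is determined by $U$ up to left multiplication
by $GL_{2n}(\Z)$. The isotropy of $U$ is the equation
\begin{equation}\label{isotropy}
(A_1R)J_n{}^t(A_1R)+(A_2R)J_n{}^t(A_2R)=0.
\end{equation}
Taking determinants, we see that we may define
\[
d(U)=|\det A_1|=|\det A_2|\in\{0,1,2,\dots\}.
\]
Since $k$ is even, the function
\[
e_U(z,w)=\det(C_1z+D_1,\,-C_2\bar w+D_2)^{-k}\qquad(z,w\in\Hn)
\]
also depends only on $U$. It is the value of $\det(CZ+D)^{-k}$ at
$Z=\diag(z,-\bar w)\in\mathfrak H_{2n}$. For a positive integer $N$ we
put
\[
E_N(z,w)=\sum_{\gcd(d(U),N)=1}e_U(z,w),
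\]
where as usual $\gcd(0,N)=N$. In particular $E_1$ is the sum over all
$U$.

\begin{proposition}\label{sieve}
For every $N\ge1$ the series $E_N$ converges absolutely, and
$E_N(\cdot,w)\in\Theta_k(T)$ for every $w\in\Hn$.
\end{proposition}

\begin{proof}
As $k\ge2n$, we can form
$\xi=\bigl(\begin{smallmatrix}1_{2n}\\0\end{smallmatrix}\bigr)
\in\mathcal M$. Define $\eta_N\in\mathcal S(V_f^n)$ by
\[
\F\eta_N=\mathbf 1_{(\xi+N\mathcal M)R}.
\]
We apply Corollary \ref{swlinear} to
$\varphi=\varphi_T\otimes\eta_N\in\mathcal S(V_f^n\times V_f^n)$ and
$Z=\diag(z,-\bar w)$. By \eqref{transformT},
\[
(\F\varphi)(yC,yD)=(\F\varphi_T)(yA_1R)\,(\F\eta_N)(yA_2R)
=\det(T)^{-k}\,\mathbf 1_{\mathcal M}(yA_1)\,
\mathbf 1_{\xi+N\mathcal M}(yA_2).
\]
If this is nonzero, then $y(A_1,A_2)$ is integral, and primitivity forces
$y\in\mathcal M$. The coefficient of $e_U$ is therefore $\det(T)^{-k}$
times the volume of
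\[
\{y\in\mathcal M\mid yA_2\equiv\xi\bmod N\}.
\]
The first $2n$ rows of an element of this set form an inverse of $A_2$
modulo $N$. So the set is empty unless $\gcd(d(U),N)=1$. If
$\gcd(d(U),N)=1$, it is a single residue class modulo $N$, of volume
$N^{-2nk}$.

On the other side, $\vartheta(h\varphi;Z)$ factors because $Z$ is block
diagonal. We obtain, with absolute convergence,
\begin{equation}\label{identity}
E_N(z,w)=\det(T)^kN^{2nk}\int_{O(V)\backslash O(V_f)}
\vartheta(h\varphi_T;z)\,\vartheta(h\eta_N;-\bar w)\,dh.
\end{equation}
For fixed $w$ the right side is a finite linear combination of the series
\eqref{chain}.
\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{limit}
The series \eqref{kernel} converges absolutely, and for all $z,w\in\Hn$
\[
\lim_{\nu\to\infty}E_{\nu!}(z,w)=\det(T)^kK(z,w).
\]
\end{proposition}

\begin{proof}
Each $E_{\nu!}$ is a subseries of the absolutely convergent series $E_1$.
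A term with $d(U)=1$ occurs for every $\nu$, and any other term is absent
for all large $\nu$. By dominated convergence the limit is
$\sum_{d(U)=1}e_U(z,w)$.

If $d(U)=1$, there is exactly one choice of basis with $A_1=1_{2n}$, and
then $A_2\in GL_{2n}(\Z)$. Put $\epsilon=\diag(-1_n,1_n)$ and define
$\gamma$ by $A_2R=R\gamma\epsilon$. Since $\epsilon$ commutes with $R$,
the condition $A_2\in GL_{2n}(\Z)$ means
$\gamma\in R^{-1}GL_{2n}(\Z)R$. Since $\epsilon J_n\epsilon=-J_n$,
equation \eqref{isotropy} means $\gamma J_n{}^t\gamma=J_n$. Thus
$\gamma\in\Gamma$. Conversely, each $\gamma\in\Gamma$ gives a primitive
solution $(1_{2n},R\gamma\epsilon R^{-1})$ of \eqref{isotropy}. So the
$U$ with $d(U)=1$ correspond bijectively to the elements of $\Gamma$.

For the subspace belonging to
$\gamma=\bigl(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\bigr)$ we have
\begin{align*}
(C_1z+D_1,\,-C_2\bar w+D_2)
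&=\Bigl(R\begin{pmatrix}z\\1_n\end{pmatrix},\,
R\gamma\begin{pmatrix}\bar w\\1_n\end{pmatrix}\Bigr)\\
&=R\begin{pmatrix}z&\overline{\gamma w}\\1_n&1_n\end{pmatrix}
\begin{pmatrix}1_n&0\\0&c\bar w+d\end{pmatrix}.
\end{align*}
The determinant of this matrix is
$\det(T)^{-1}\det(z-\overline{\gamma w})\,\overline{j(\gamma,w)}$. Hence
$e_U(z,w)$ is $\det(T)^k$ times the term of $\gamma$ in \eqref{kernel},
which proves both assertions.
\end{proof}

\subsection{Solution of the basis problem}

\begin{theorem}[Basis problem for paramodular cusp forms of any level]
\label{main}
Let $T=\diag(1,t_2,\dots,t_n)$ be any matrix in elementary divisor form,
and let $k\ge2n+2$ be divisible by $4$. Then every cusp form of weight
$k$ for $\Gamma^{(n)}(T)$ is a linear combination of theta series
$\vartheta^{(n)}(L_1,\dots,L_n)$ of paramodular chains of level $T$ and
rank $2k$. The chains can be taken from the single genus described in
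Section \ref{sec3}.
\end{theorem}

\begin{proof}
By Propositions \ref{sieve} and \ref{limit}, each $K(\cdot,w)$ is a
pointwise limit of elements of the finite dimensional space
$\Theta_k(T)$. Lemma \ref{criterion} gives
$S_k(\Gamma)\subseteq\Theta_k(T)$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item For square free $T$, Theorem \ref{main} contains both cases of the
theorem of \cite{bsp}. It also removes the condition that $\det T$ be odd
in weight $k=2n+2$.
\item The series $E_1$ is the restricted Eisenstein series used in
\cite{bsp}. The terms with $d(U)=0$ are the ones that make the study of
boundary components necessary there, and those with $d(U)>1$ produce the
nontrivial Hecke operators. The congruence in \eqref{identity} eventually
removes every term of either kind, so neither kind has to be classified.
\end{enumerate}
\end{remark}

\end{document}
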